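\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\tref}[1]{Theorem~\textup{\ref{thm:#1}}}
\newcommand{\pref}[1]{Proposition~\textup{\ref{prop:#1}}}
\newcommand{\lref}[1]{Lemma~\textup{\ref{lem:#1}}}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\sigma}
\newcommand{\G}{\Gamma}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\calB}{\mathcal B}
\newcommand{\calH}{\mathcal H}
\newcommand{\calO}{\mathcal O}
\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calR}{\mathcal R}

\begin{document}

\title{Tight regular polytopes of every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
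An abstract polytope of type $\{p_1,\ldots,p_{n-1}\}$ is \emph{tight} if it has just $2p_1\cdots p_{n-1}$ flags, the least number possible. Conder and Cunningham found the types of the tight orientably-regular polytopes. We classify all tight regular polytopes up to isomorphism, in every rank, whether orientable or not. From this we obtain the types of the tight regular polytopes, and the types of the non-orientable ones. We also find the types of the tight orientable polytopes with no assumption of symmetry, and we show that a type with no two adjacent odd entries need not admit a tight polytope.
\end{abstract}

\section{Introduction}

Abstract polytopes are posets that share the basic incidence properties of the face-lattices of convex polytopes. The size of a polytope is conveniently measured by its number of \emph{flags} (maximal chains), and a polytope is \emph{regular} when all its flags are equivalent under automorphisms.

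A polytope of type $\{p_1,\ldots,p_{n-1}\}$ cannot have fewer than $2p_1\cdots p_{n-1}$ flags, and it is \emph{tight} when it has exactly that many. Conder \cite{smallest} introduced this notion for regular polytopes, while finding the smallest regular polytopes of each rank. Cunningham \cite{minimal} extended it to all equivelar polytopes. He showed that a tight polytope cannot have two adjacent odd entries in its type, and that in rank $3$ there is no other restriction.

Conder and Cunningham \cite{CC} then proved that a tight \emph{orientably-regular} polytope of type $\{p_1,\ldots,p_{n-1}\}$ exists exactly when each neighbour of an odd entry $p_i$ is an even divisor of $2p_i$. They left the non-orientable case open, noting for instance the unexplained absence of the types $\{3,4,r\}$ with $r\ge3$ from their computer data. Rank $3$ was settled by Cunningham and Pellicer \cite{CP}, who classified the tight regular polyhedra up to isomorphism. Later work has dealt with tight chiral polytopes \cite{chiral} and tight hypertopes \cite{hyper}. The latter paper records the restrictions that rank $3$ places on tight regular structures of higher rank.

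Here we solve the regular case in all ranks. Throughout, $n\ge3$, each $p_i$ is an integer greater than $1$, and we use the convention that
\[ p_0=p_n=2. \]

\begin{theorem}\label{thm:types}
There is a tight regular polytope of type $\{p_1,\ldots,p_{n-1}\}$ if and only if, for each odd $p_i$ and each $e\in\{1,-1\}$, either
\begin{enumerate}
\item $p_{i+e}$ is an even divisor of $2p_i$, or
\item $p_i$ is a multiple of $3$, $p_{i+e}=4$ and $p_{i+2e}=2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:nonor}
There is a tight non-orientably-regular polytope of type $\{p_1,\ldots,p_{n-1}\}$ if and only if the condition of \tref{types} holds, and some four consecutive terms of $p_0,p_1,\ldots,p_n$, read forwards or backwards, have one of these forms:
\begin{enumerate}
\item $(2u,\,3k,\,4,\,2)$, where $u$ and $k$ are positive integers;
\item $(2u,\,6k,\,4r,\,2w)$, where $k$ and $r$ are odd, $r>1$, $u$ divides $3k$, and $w$ divides $r$.
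\end{enumerate}
\end{theorem}

Both theorems come from a classification of the polytopes themselves. Call a pair $(\calQ,\calR)$ of tight regular polyhedra \emph{compatible} if some tight regular $4$-polytope has facets $\calQ$ and vertex-figures $\calR$.

\begin{theorem}\label{thm:class}
Taking sections of rank $3$ gives a bijection, on isomorphism classes, from the tight regular $n$-polytopes to the sequences $(\calQ_1,\ldots,\calQ_{n-2})$ of tight regular polyhedra in which every pair $(\calQ_i,\calQ_{i+1})$ is compatible. The polytope is orientable if and only if every $\calQ_i$ is. The compatible pairs are given by the arithmetic conditions in \tref{pairs}.
\end{theorem}

Finally, we keep orientability and drop regularity instead.

\begin{theorem}\label{thm:orientable}
There is a tight orientable polytope of type $\{p_1,\ldots,p_{n-1}\}$ if and only if $p_{i-1}\equiv p_{i+1}\equiv2 \pmod 4$ whenever $p_i$ is odd.
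\end{theorem}

It was left open in \cite{CC} whether every type without two adjacent odd entries admits some tight polytope. \tref{3q3} shows that this fails in every rank $n\ge4$.

\section{Background}

We follow \cite[Ch.~2]{arp} for the general theory. We write $g^h=h^{-1}gh$, and the \emph{core} of a subgroup is the largest normal subgroup contained in it.

\subsection{Polytopes and regularity}

An \emph{$n$-polytope} is a ranked poset of \emph{faces}, with a least face of rank $-1$ and a greatest face of rank $n$, that has three further properties. Each flag has $n+2$ faces; exactly two faces lie strictly between any two incident faces whose ranks differ by $2$; and the proper faces of each \emph{section} (closed interval) of rank at least $2$ form a connected incidence graph. It is \emph{equivelar of type} $\{p_1,\ldots,p_{n-1}\}$ if each section between an $(i-2)$-face and an $(i+1)$-face is a $p_i$-gon. It is \emph{orientable} if its flags can be $2$-coloured so that \emph{adjacent} flags (those differing in one face) get different colours. Sections inherit orientability. The dual of $\calP$ is denoted by $\calP^*$.

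The automorphism group $\G(\calP)$ of a regular $n$-polytope is a \emph{string C-group}. This means that it is generated by involutions $\rho_0,\ldots,\rho_{n-1}$ such that $\rho_i$ and $\rho_j$ commute for $|i-j|\ge2$, and
\[ \gen{\rho_i : i\in I}\cap\gen{\rho_i: i\in J}=\gen{\rho_i: i\in I\cap J} \quad\text{for all } I,J. \]
Conversely, each string C-group, with its generators, comes from a unique regular polytope. The element $\s_i=\rho_{i-1}\rho_i$ has order $p_i$, and so $\G(\calP)$ is a quotient of the Coxeter group $[p_1,\ldots,p_{n-1}]$. The polytope is orientable, or \emph{orientably-regular}, exactly when some homomorphism $\G(\calP)\to\{\pm1\}$ takes every $\rho_i$ to $-1$. We will use the following criterion \cite[Proposition 2E16]{arp}.

\begin{proposition}\label{prop:int}
Let $\G$ be generated by involutions $\rho_0,\ldots,\rho_{n-1}$, with $\rho_i\rho_j=\rho_j\rho_i$ for $|i-j|\ge2$. If $\gen{\rho_0,\ldots,\rho_{n-2}}$ and $\gen{\rho_1,\ldots,\rho_{n-1}}$ are string C-groups whose intersection is $\gen{\rho_1,\ldots,\rho_{n-2}}$, then $\G$ is a string C-group.
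\end{proposition}

\subsection{Tight polytopes}

By \cite[Theorem 4.4]{minimal}, an equivelar polytope is tight if and only if any two faces whose ranks differ by $2$ are incident. In particular, sections of tight polytopes are tight. Comparing orders, we see that a tight regular polytope $\calP$ of rank $n\ge3$ satisfies
\begin{equation}\label{eq:flat}
\G(\calP)=\gen{\rho_0,\ldots,\rho_{n-2}}\,\gen{\rho_1,\ldots,\rho_{n-1}}.
\end{equation}

\section{Tight regular polyhedra}

The classification in rank $3$ is due to Cunningham and Pellicer. In this section we put it in a form suited to amalgamation. Part (a) of the next theorem is \cite[Proposition 3.2 and Theorem 3.3]{CP}, and part (b) is the outcome of \cite[Section 5]{CP}; see Theorem 5.10 there.

\begin{theorem}\label{thm:CP}
\leavevmode
\begin{enumerate}
\item The group of a tight orientably-regular polyhedron of type $\{p,q\}$ is the quotient of $[p,q]$ by a single relation $\s_2^{-1}\s_1=\s_1^i\s_2^j$. Conjugation by each of $\rho_0,\rho_1,\rho_2$ inverts both $\s_1^{i+1}$ and $\s_2^{j-1}$.
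\item Up to duality, the types of the tight non-orientably-regular polyhedra are $\{3k,4\}$ for $k\ge1$, and $\{6k,4r\}$ for odd $k$ and odd $r>1$. There are two such polyhedra of type $\{3k,4\}$ when $k$ is even, and one of each of the other types.
\end{enumerate}
\end{theorem}

We begin with the orientable polyhedra. Let $\bar p=p/2$ if $p$ is even and $\bar p=p$ if $p$ is odd, so that
\[ a=(\rho_0\rho_1)^2=\s_1^2 \quad\text{and}\quad b=(\rho_2\rho_1)^2=\s_2^{-2} \]
have orders $\bar p$ and $\bar q$. For $x\in\Z_{\bar p}$ and $y\in\Z_{\bar q}$, let $\calO(p,q;x,y)$ be the tight orientably-regular polyhedron of type $\{p,q\}$ with relation $\s_2^{-1}\s_1=\s_1^{2x-1}\s_2^{1-2y}$, when there is one. Its dual is $\calO(q,p;y,x)$. Different parameters give different polyhedra, because $\gen{\s_1}\cap\gen{\s_2}=1$. An equation such as $x=2$ is always to be read in $\Z_{\bar p}$.

\begin{proposition}\label{prop:O}
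The tight orientably-regular polyhedra are the $\calO(p,q;x,y)$ for which
\begin{enumerate}
\item $p$ is odd, $q$ is an even divisor of $2p$, and $(x,y)=(0,2)$, or
\item $q$ is odd, $p$ is an even divisor of $2q$, and $(x,y)=(2,0)$, or
\item $p$ and $q$ are even, and
\begin{equation}\label{eq:cong}
x(x-2)\equiv xy\equiv \bar q x\equiv0 \pmod{\bar p},\qquad
y(y-2)\equiv xy\equiv \bar p y\equiv0 \pmod{\bar q}.
\end{equation}
\end{enumerate}
In all three cases \eqref{eq:cong} holds, $a$ commutes with $b$, and with $c=a^xb^y$ we have
\begin{equation}\label{eq:act}
a^{\rho_2}=ac^{-1},\qquad b^{\rho_0}=bc^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
Take $i$ and $j$ as in \tref{CP}(a), and put $c=\s_1^{i+1}\s_2^{j-1}$. Both factors of $c$ are central in $\gen{\s_1,\s_2}$, so the relation gives $c=(\s_2^{-1}\s_1)^2=(\s_1\s_2^{-1})^2$. Expanding these words in the $\rho_k$ shows that $c=(a^{\rho_2})^{-1}a=(b^{\rho_0})^{-1}b$, which is \eqref{eq:act}. Hence $b^{\s_1}=b^{-1}c$, and conjugating by $\s_1$ again gives $b^a=b$.

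If $p$ is odd, then by \cite[Theorems 3.1 and 3.3]{CC} the polyhedron exists exactly when $q$ is an even divisor of $2p$, and then $b^{\rho_0}=b^{-1}$. So $c=b^2$, which gives (a), and (b) is dual. In these cases \eqref{eq:cong} is immediate.

Now let $p$ and $q$ be even. If $i+1$ were odd, then $b$ would commute with $\s_1$, since it commutes with $\s_1^2$ and $\s_1^{i+1}$. This would give $c=b^2$ and so $\s_1^{i+1}=1$, which is impossible for even $p$. Thus $i+1$ is even, and dually so is $j-1$, and we may write $c=a^xb^y$. Since $\rho_2$ inverts $a^x$ and $\rho_0$ inverts $b^y$, it follows from \eqref{eq:act} that
\[ c^x=a^{2x},\qquad c^y=b^{2y},\qquad c^{\bar p}=c^{\bar q}=1. \]
These equations are equivalent to \eqref{eq:cong}.

Conversely, suppose they hold for $c=a^xb^y$ in $K=\gen a\times\gen b\cong\Z_{\bar p}\times\Z_{\bar q}$. Let $J=K\rtimes\gen{\rho_1}$, where the involution $\rho_1$ inverts $K$. The assignments
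\[ \rho_0:(a,b,\rho_1)\mapsto(a^{-1},\,bc^{-1},\,a\rho_1),\qquad
   \rho_2:(a,b,\rho_1)\mapsto(ac^{-1},\,b^{-1},\,b\rho_1) \]
define endomorphisms of $J$ that invert $c$. They therefore square to the identity and commute, and we can form $J\rtimes(\gen{\rho_0}\times\gen{\rho_2})$, of order $8\bar p\bar q=2pq$. In this group $(\rho_0\rho_1)^2=a$ and $(\rho_2\rho_1)^2=b$, the quotient by $K$ is $\Z_2^3$, and $\gen{\rho_0,\rho_1}\cap\gen{\rho_1,\rho_2}=\gen{\rho_1}$. So it is the group of a tight orientably-regular polyhedron of type $\{p,q\}$, whose parameters are $(x,y)$ by \eqref{eq:act}.
\end{proof}

\begin{lemma}\label{lem:power}
In the group of $\calO(p,q;x,y)$, let $h=2k+e$ with $e\in\{0,1\}$. Then
\[ (\s_2^{-h})^{\rho_0}=\s_2^{-h}a^{-e}c^{-k}. \]
This element lies in $\gen{\rho_1,\rho_2}$ if and only if either $h$ is even and $\bar p$ divides $xh/2$, or $h$ is odd, $x=2$ and $\bar p$ divides $h$. When it does, it lies in $\gen{\s_2}$.
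\end{lemma}

\begin{proof}
The formula follows from \eqref{eq:act} and $(\s_2^{-1})^{\rho_0}=\s_2^{-1}a^{-1}$. The element lies in $\gen{\rho_1,\rho_2}$ exactly when $e+kx\equiv0\pmod{\bar p}$, and it is then a power of $\s_2$. If $e=1$, this congruence makes $x$ a unit, so $x=2$ by \eqref{eq:cong}; and for $x=2$ it says that $\bar p$ divides $h$.
\end{proof}

Next we give models for the non-orientable polyhedra. Let $p$ be a multiple of $3$ and let $r$ be odd, with $p\equiv2\pmod4$ if $r>1$. Take a Klein four-group $V=\gen{v,v'}$, a cyclic group $T=\gen t$ of order $r$, and a dihedral group $F=\gen{\rho_0,\rho_1}$ of order $2p$. Let $\rho_0$ fix $v$ and $t$ and interchange $v'$ with $vv'$, and let $\rho_1$ invert $t$ and interchange $v$ with $v'$. In the group $G=(V\times T)\rtimes F$, of order $8pr$, put $\rho_2=vtz$, with one of two choices of $z$:
\[
\begin{array}{lll}
\calH(p): & z=1, & \text{provided that } r=1;\\[2pt]
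\calH'(p,r): & z=\s_1^{p/2}, & \text{provided that } p \text{ is even.}
\end{array}
\]
In both cases $z$ is central in $F$, centralises $V$ and inverts $t$. So $\rho_2$ is an involution commuting with $\rho_0$, and $\s_2^2=vv't^{-2}$. It follows that $\s_2$ has order $4r$ and that $G=\gen{\rho_0,\rho_1,\rho_2}$. No element $\s_2^{2k}\rho_2$ lies in $F$, since its component in $V$ is $v$ or $v'$, and no non-trivial $\s_2^{2k}$ lies in $F$. Thus $F\cap\gen{\rho_1,\rho_2}=\gen{\rho_1}$, and we obtain tight regular polyhedra $\calH(p)$ of type $\{p,4\}$ and $\calH'(p,r)$ of type $\{p,4r\}$. They are non-orientable, since $\rho_2z=vt$ lies in the commutator subgroup. We call these polyhedra \emph{octahedral}, as they all cover the hemi-octahedron $\calH(3)$.

Compatibility will be controlled by four subgroups. For any regular polyhedron $\calQ$, let $C(\calQ)$ be the core of $\gen{\rho_1,\rho_2}$, and let $N(\calQ)$ be the intersection of $\gen{\rho_1,\rho_2}$ with the normal closure of $\rho_0$. Dually, let $C^*(\calQ)$ be the core of $\gen{\rho_0,\rho_1}$, and let $N^*(\calQ)$ be the intersection of $\gen{\rho_0,\rho_1}$ with the normal closure of $\rho_2$.

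\begin{lemma}\label{lem:NC}
\leavevmode
\begin{enumerate}
\item Let $\calQ=\calO(p,q;x,y)$. If $p$ is odd then $\rho_1\in N(\calQ)$, and if $p$ is even then $N(\calQ)=\gen{\s_2^{2y}}$.
\item Let $\calQ$ be octahedral of type $\{p,4r\}$. Then $N^*(\calQ)=\gen z$. Also $C^*(\calQ)$ is $\gen{\s_1^3}$ if $r=1$ and $\gen{\s_1^6}$ if $r>1$, and it is centralised by $\rho_2$.
\item For $\calQ$ as in \textup{(b)}, the index of $N(\calQ)$ in $\gen{\rho_1,\rho_2}$ divides $2r$. If $\calQ=\calH'(p,r)$ with $p\equiv2\pmod4$, then $N(\calQ)=\gen{\s_2^r}$ and $C(\calQ)=\gen{\s_2^4}$. Otherwise $r=1$ and $\rho_2\in N(\calQ)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $p$ is odd, then $\rho_1$ is conjugate to $\rho_0$. If $p$ is even, then setting $\rho_0=1$ in the presentation leaves the dihedral group $\gen{\rho_1,\rho_2}$ with the one extra relation $\s_2^{2y}=1$.

(b) The normal closure of $\rho_2$ contains $[\rho_2,\s_1^2]$, which is a non-trivial element of $V$. So it contains $V$, then $tz$ and $(tz)^{\rho_1}=t^{-1}z$, and therefore it equals $(V\times T)\gen z$. The core of $F$ is the kernel of its action on $V\times T$. This kernel is as stated, and it commutes with $v$, $t$ and $z$.

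(c) The normal closure of $\rho_0$ is $VF_0$, where $F_0$ is its normal closure in $F$, and this has index dividing $2r$. If $z=1$ or $4$ divides $p$, then $r=1$ and $\rho_2=vz\in VF_0$. In the remaining case $G/VF_0\cong T\rtimes\gen{\rho_1}$, with $\s_2$ mapping to $t^{-1}$, and so $N(\calQ)=\gen{\s_2^r}$. Also $C(\calQ)$ contains $T=\gen{\s_2^4}$. If it were larger, then its image in the dihedral group $\gen{\rho_1,\rho_2}/T$ of order $8$ would contain the centre, so $C(\calQ)$ would contain $vv'$ and hence $V$. But then $z\in\gen{\rho_1,\rho_2}\cap F=\gen{\rho_1}$, a contradiction.
\end{proof}

Part (b) distinguishes $\calH(p)$ from $\calH'(p,1)$. By the count in \tref{CP}(b), every tight non-orientably-regular polyhedron is therefore octahedral or dual to an octahedral one.

\section{Tight regular polytopes in higher ranks}

The polytopes in \cite{CC} are assembled using the flat amalgamation property of \cite[Section 4F]{arp}; see \cite{flatext} for a related construction without regularity. That property does not hold for all the polytopes we need, so we build the group directly as a permutation group. We use the classical device of two commuting actions, familiar from the construction of Hecke algebras \cite[Ch.~7]{humphreys}.

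Let $n\ge4$, and let $\calQ$ and $\calR$ be tight regular $(n-1)$-polytopes of types $\{p_1,\ldots,p_{n-2}\}$ and $\{p_2,\ldots,p_{n-1}\}$, such that the vertex-figures of $\calQ$ are isomorphic to the facets of $\calR$. Write
\[ A=\G(\calQ)=\gen{\rho_0,\ldots,\rho_{n-2}},\qquad B=\G(\calR)=\gen{\rho_1,\ldots,\rho_{n-1}}, \]
and identify the two copies of $D=\gen{\rho_1,\ldots,\rho_{n-2}}$. Also let
\[ F=\gen{\rho_0,\ldots,\rho_{n-3}}\le A,\qquad E=\gen{\rho_2,\ldots,\rho_{n-1}}\le B, \]
so that $A=FD$ and $B=DE$ by \eqref{eq:flat}.

Let $\Omega$ be the set of symbols $\alpha*\beta$ with $\alpha\in A$ and $\beta\in B$, subject to the identifications $\alpha\delta*\beta=\alpha*\delta\beta$ for $\delta\in D$. Then $|\Omega|=|A||B|/|D|=2p_1\cdots p_{n-1}$, and $\Omega$ carries commuting actions of $A$ on the left and $B$ on the right. Define $f,g:\Omega\to\Omega$ by
\[ f(\alpha*\beta)=\alpha\rho_0*\beta \quad(\alpha\in A,\ \beta\in E),\qquad
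   g(\alpha*\beta)=\alpha*\rho_{n-1}\beta \quad(\alpha\in F,\ \beta\in B). \]
Every element of $\Omega$ has an expression with $\beta\in E$. Two such expressions differ by an element of $D\cap E=\gen{\rho_2,\ldots,\rho_{n-2}}$, which commutes with $\rho_0$. So $f$ is a well-defined involution, and it commutes with the left action of $A$ and the right action of $E$. Dually, $g$ is a well-defined involution that commutes with the left action of $F$ and the right action of $B$.

The uniqueness in the next result was noted for orientable $4$-polytopes in \cite[Lemma 2.9]{chiral}.

\begin{proposition}\label{prop:amalgam}
There is a tight regular $n$-polytope with facets $\calQ$ and vertex-figures $\calR$ if and only if $fg=gf$. It is then unique, and it is orientable if and only if both $\calQ$ and $\calR$ are.
\end{proposition}

\begin{proof}
Suppose that $\calP$ is such a polytope. Since $\G(\calP)=AB$ and $A\cap B=D$, multiplication identifies $\Omega$ with $\G(\calP)$. Then $f$ is right multiplication by $\rho_0$ and $g$ is left multiplication by $\rho_{n-1}$, so they commute. Moreover, right multiplication by each generator has been described in terms of $\calQ$ and $\calR$ alone, and so $\calP$ is unique.

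Conversely, suppose that $fg=gf$. Let $\G$ be the permutation group on $\Omega$, acting on the right, that is generated by $f$ and $B$. On the subset $A*1$, the elements $f,\rho_1,\ldots,\rho_{n-2}$ act as right multiplication by the generators of $A$. Hence $\G$ is transitive on $\Omega$. Dually, $g$ and the left action of $A$ generate a transitive group. The two groups commute, and so $\G$ acts regularly.

It follows that $\gen{f,\rho_1,\ldots,\rho_{n-2}}$ acts faithfully on its orbit $A*1$, and is a copy of $A$ with $f$ in the role of $\rho_0$. Likewise $B$ acts faithfully on its orbit $1*B$. These orbits meet in $D*1$, so the two subgroups meet in $D$. Since $f$ commutes with $E$, \pref{int} shows that $\G$ is a string C-group. Its order is $|\Omega|$, so its polytope is tight.

Finally, if $\calQ$ and $\calR$ are orientable, give $\alpha*\beta$ the product of the signs of $\alpha$ and $\beta$. This is well defined, and every generator of $\G$ reverses it, so the polytope is orientable. The converse is clear.
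\end{proof}

The set $S$ of points at which $fg$ and $gf$ agree is invariant under $F$ on the left and $E$ on the right. It contains $1*1$, which both maps send to $\rho_0*\rho_{n-1}$. This disposes of all ranks but one.

\begin{theorem}\label{thm:high}
If $n\ge5$, then there is exactly one tight regular $n$-polytope with facets $\calQ$ and vertex-figures $\calR$.
\end{theorem}

\begin{proof}
Here $D$ is the group of a tight regular polytope of rank at least $3$, so $D=(F\cap D)(D\cap E)$ by \eqref{eq:flat}. Therefore $\Omega=FD*E=F*E=S$, and \pref{amalgam} applies.
\end{proof}

Now let $n=4$, so that $F=\gen{\rho_0,\rho_1}$, $D=\gen{\rho_1,\rho_2}$ and $E=\gen{\rho_2,\rho_3}$. When the results of Section 3 are applied to $\calR$, all subscripts go up by one. In particular, $N(\calQ)$, $C(\calQ)$, $N^*(\calR)$ and $C^*(\calR)$ are all subgroups of $D$.

\begin{lemma}\label{lem:test}
\leavevmode
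\begin{enumerate}
\item If $(\calQ,\calR)$ is compatible, then $N(\calQ)\le C^*(\calR)$ and $N^*(\calR)\le C(\calQ)$.
\item If $\rho_3$ centralises $N(\calQ)$ in $B$, and $\rho_0$ centralises $N^*(\calR)$ in $A$, then $(\calQ,\calR)$ is compatible.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The group of the $4$-polytope is $AB=AE$. Since $\rho_0$ commutes with $E$, it fixes every right coset of $A$, and so its normal closure $M$ lies in $A$. Then $M\cap B$ is a normal subgroup of $B$ that lies in $D$ and contains $N(\calQ)$. This gives the first inclusion, and the second is dual.

(b) Let $\delta\in D$. As $A=FD$ and $\rho_1\in D$, we can write $\delta\rho_0=\alpha\delta'$, where $\delta'\in D$ and $\alpha$ lies in the normal closure of $\rho_0$ in $F$. Then $\varphi=\delta'\delta^{-1}$ lies in $N(\calQ)$, and $\delta\rho_0=\alpha\varphi\delta$. Dually, $\rho_3\delta=\delta\psi\beta$ with $\psi\in N^*(\calR)$ and $\beta\in E$. Now
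\[ fg(\delta*1)=\delta\psi\rho_0*\beta=\alpha\varphi\delta\psi*\beta,\qquad
   gf(\delta*1)=\alpha*\rho_3\varphi\delta=\alpha*\varphi\delta\psi\beta. \]
These are equal, so $S$ contains $D*1$ and hence all of $\Omega$.
\end{proof}

The pair $(\calQ,\calR)$ is compatible exactly when $(\calR^*,\calQ^*)$ is. Up to this duality, every pair falls under one of the four cases below.

\begin{theorem}\label{thm:pairs}
Let $\calQ$ and $\calR$ be tight regular polyhedra of types $\{p,q\}$ and $\{q,s\}$.
\begin{enumerate}
\item If $\calQ=\calO(p,q;x,y)$ and $\calR=\calO(q,s;x',y')$, then the pair is compatible if and only if
\[ xx'\equiv0\pmod{\bar p}\quad\text{and}\quad yy'\equiv0\pmod{\bar s}. \]
\item If $\calQ=\calO(p,q;x,y)$ and $\calR$ is octahedral, then the pair is compatible if and only if $p$ is even, $3$ divides $y$, and one of the following holds:
\begin{itemize}
\item $\calR=\calH(q)$;
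\item $\calR=\calH'(q,1)$, $4$ divides $q$, and $\bar p$ divides $xq/4$;
\item $\calR=\calH'(q,r)$, $q\equiv2\pmod4$, $x=2$, and $p$ divides $q$.
\end{itemize}
\item If $\calQ^*$ and $\calR$ are octahedral, then the pair is compatible except when $\calQ^*=\calH'(q,r')$ and $\calR=\calH'(q,r)$ with $rr'>1$.
\item If $\calQ$ is octahedral, with $q=4r$, then the pair is compatible if and only if either $\calR=\calO(4r,s;0,2)$ with $s$ an even divisor of $2r$, or $\calR=\calH(4r)$ with $r$ a multiple of $3$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $a=\s_1^2$, $b=\s_2^{-2}$ and $d=\s_3^{-2}$. By \pref{O}, $b$ commutes with $a$ in $A$ and with $d$ in $B$, and
\[ b^{\rho_0}=a^{-x}b^{1-y},\qquad b^{\rho_3}=b^{1-x'}d^{y'}. \]
Since $D=\gen{\rho_1}\gen b\gen{\rho_2}$, we have $S=\Omega$ if and only if $S$ contains every $b^k*1$. With $m=k(1-x')(1-y)$, we find
\begin{align*}
fg(b^k*1)&=\rho_0\,a^{-kx(1-x')}\,b^m*d^{ky'}\rho_3,\\
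gf(b^k*1)&=\rho_0\,a^{-kx}\,b^m*d^{ky'(1-y)}\rho_3.
\end{align*}
Because $D\cap\gen d=1$, these agree exactly when $d^{kyy'}=1$ and $a^{kxx'}=1$.

(b) By \lref{NC}(a,b), we have $N(\calQ)\le C^*(\calR)$ if and only if $p$ is even and $3$ divides $y$, and then $\rho_3$ centralises $N(\calQ)$. If $\calR=\calH(q)$, then $N^*(\calR)$ is trivial and \lref{test} finishes the proof. Otherwise $N^*(\calR)$ is generated by $z=\s_2^{q/2}$, and compatibility requires $z^{\rho_0}\in D$. By \lref{power} with $h=q/2$, this is the stated condition on $x$ and $p$. When it holds, $z^{\rho_0}$ is an involution in $\gen{\s_2}$ and so equals $z$, and \lref{test}(b) applies.

(c) By \lref{NC}(b) and its dual, $\rho_3$ centralises $C^*(\calR)$ and $\rho_0$ centralises $C(\calQ)$. So the two inclusions in \lref{test}(a) are sufficient as well as necessary. The group $N(\calQ)$ is trivial unless $\calQ^*=\calH'(q,r')$, when it is $\gen{\s_2^{q/2}}\le\gen{\s_2^3}$. This lies in $C^*(\calR)$ if $s=4$. It does not if $s>4$, for then $q/2$ is odd and $C^*(\calR)=\gen{\s_2^6}$. The other inclusion is dual.

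(d) Suppose that the pair is compatible. If $\rho_2\in N(\calQ)$, then $r=1$ and $\rho_2\in C^*(\calR)$. So $\rho_3\rho_2\rho_3\in D\cap E=\gen{\rho_2}$, which gives $s=2$ and $\calR=\calO(4,2;0,0)=\calO(4,2;0,2)$. Otherwise, \lref{NC}(c) and \lref{test}(a) give
\[ \s_2^r\in C^*(\calR)\quad\text{and}\quad N^*(\calR)\le\gen{\s_2^4}. \]
The index of $N^*(\calR)$ in $D$ is then a multiple of $8$, so $\calR^*$ is not octahedral, by \lref{NC}(c). If $\calR$ is octahedral, then $3$ divides $r$, and $\calR$ is $\calH(4r)$ or $\calH'(4r,1)$. The second has $N^*(\calR)=\gen{\s_2^{2r}}$, and so is excluded.

This leaves $\calR=\calO(4r,s;x',y')$, where $s$ is even by \pref{O}. As $(\s_2^r)^{\rho_3}\in D$, the dual of \lref{power} shows that $y'=2$ and that $\bar s$ divides $r$. Then $2x'\equiv0\pmod{2r}$ by \eqref{eq:cong}. Also $x'$ is even, since $N^*(\calR)=\gen{\s_2^{2x'}}$. Hence $x'=0$.

Conversely, $N^*(\calR)$ is trivial for both of the listed polyhedra, so it is enough to show that $\rho_3$ centralises $N(\calQ)$. If $r=1$, then $s=2$ and $\rho_3$ is central in $B$. If $r>1$, then $N(\calQ)=\gen{\s_2^r}$. For $\calR=\calO(4r,s;0,2)$, the dual of \lref{power} gives $(\s_2^r)^{\rho_3}=\s_2^r\s_3^{2r}=\s_2^r$. For $\calR=\calH(4r)$, we have $\s_2^r\in\gen{\s_2^3}$, and we use \lref{NC}(b).
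\end{proof}

We can now complete the classification.

\begin{proof}[Proof of \tref{class}]
Given a tight regular $n$-polytope, let $\calQ_i$ be its section with group $\gen{\rho_{i-1},\rho_i,\rho_{i+1}}$. The sections of rank $4$ show that consecutive pairs are compatible.

We prove by induction that each such sequence comes from exactly one polytope. This is trivial for $n=3$, and follows from \pref{amalgam} for $n=4$. For $n\ge5$, there are unique tight regular polytopes $\calQ$ and $\calR$ with sequences $(\calQ_1,\ldots,\calQ_{n-3})$ and $(\calQ_2,\ldots,\calQ_{n-2})$. The vertex-figures of $\calQ$ and the facets of $\calR$ have the same sequence, so they are isomorphic, and \tref{high} applies. The claim about orientability follows from \pref{amalgam} by the same induction.
\end{proof}

For example, let $m$ be a power of an odd prime. The tight regular polyhedra of type $\{2m,2m\}$ have $(x,y)=(0,0)$, $(2,0)$ or $(0,2)$, and the only restriction on a sequence is that neither $(2,0)$ nor $(0,2)$ occurs twice in succession. So the number $t_n$ of tight regular $n$-polytopes of type $\{2m,\ldots,2m\}$ is given by $t_3=3$, $t_4=7$ and $t_n=2t_{n-1}+t_{n-2}$.

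\section{Schl\"afli symbols of tight regular polytopes}

By \tref{class}, it remains only to decide which types admit a suitable sequence $(\calQ_1,\ldots,\calQ_{n-2})$, where $\calQ_i$ has type $\{p_i,p_{i+1}\}$. Statements about $\calQ_j$ are to be ignored when $j$ is out of range.

\begin{proof}[Proof of \tref{types}]
For necessity, we may assume by duality that $e=1$, and also that $i\le n-2$. Let $p_i$ be odd. If $\calQ_i$ is orientable, then $p_{i+1}$ is an even divisor of $2p_i$. If not, then $\calQ_i=\calH(p_i)$, so $3$ divides $p_i$ and $p_{i+1}=4$. In that case $p_{i+2}=2$, either by convention or by \tref{pairs}(d).

For sufficiency, define the \emph{standard sequence} by
\[
\calQ_i=\begin{cases}
\calO(p_i,p_{i+1};0,0) & \text{if $p_i$ and $p_{i+1}$ are even,}\\
\calO(p_i,p_{i+1};0,2) & \text{if $p_i$ is odd and $p_{i+1}\ne4$,}\\
\calO(p_i,p_{i+1};2,0) & \text{if $p_{i+1}$ is odd and $p_i\ne4$,}\\
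\calH(p_i) & \text{if $p_i$ is odd and $p_{i+1}=4$,}\\
\calH(p_{i+1})^* & \text{if $p_{i+1}$ is odd and $p_i=4$.}
\end{cases}
\]
We check the pair $(\calQ_i,\calQ_{i+1})$ against \tref{pairs}. Suppose that both are orientable, with parameters $(x,y)$ and $(x',y')$. Then $x=0$ and $y'=0$ if $p_{i+1}$ is even, while $x'=0$ and $y=0$ if $p_{i+1}$ is odd, and so part (a) applies. Otherwise we may assume by duality that one of the two is octahedral. If $\calQ_i=\calH(p_i)$, then $\calQ_{i+1}$ has type $\{4,2\}$, and part (d) applies. If $\calQ_{i+1}=\calH(p_{i+1})$, then $\calQ_i$ is $\calO(p_i,p_{i+1};2,0)$ or $\calH(p_{i+1})^*$, and part (b) or (c) applies.
\end{proof}

When no odd entry is next to a $4$, the standard sequence is orientable, and we recover the existence theorem of \cite{CC}. We also see that no tight regular polytope has type $\{3,4,r\}$ with $r\ge3$, as the data in \cite{CC} suggested.

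\begin{proof}[Proof of \tref{nonor}]
In a tight non-orientably-regular polytope, some $\calQ_i$ is non-orientable. Suppose first that one such $\calQ_i$ has a $4$ in its type. Dualising if necessary, we may take it to be octahedral of type $\{3k,4\}$. Then $p_{i+2}=2$ by \tref{pairs}(d). Also $p_{i-1}$ is even. Indeed, if $\calQ_{i-1}$ is orientable, this is part of \tref{pairs}(b); if $\calQ_{i-1}^*$ is octahedral, then $4$ divides $p_{i-1}$; and if $\calQ_{i-1}$ is octahedral, then $p_i>4$ by \tref{pairs}(d), so that $p_{i-1}\equiv2\pmod4$. Thus $(p_{i-1},p_i,p_{i+1},p_{i+2})$ has form (a).

Otherwise we may assume that $\calQ_i=\calH'(6k,r)$, with $k$ and $r$ odd and $r>1$. By \tref{pairs}(c,d), any compatible pair of non-orientable polyhedra has a member with a $4$ in its type, so $\calQ_{i-1}$ and $\calQ_{i+1}$ are orientable. By \tref{pairs}(b,d), $p_{i-1}$ is an even divisor of $6k$ and $p_{i+2}$ is an even divisor of $2r$. This is form (b).

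Conversely, suppose that the condition of \tref{types} holds, and that $(p_{i-1},p_i,p_{i+1},p_{i+2})$ has form (a) or (b). We modify the standard sequence.

In form (a), if $k$ is odd, then $\calQ_i$ is already $\calH(3k)$. If $k$ is even, replace $\calQ_i$ by $\calH(3k)$. Its neighbours are $\calO(2u,3k;0,0)$ and $\calO(4,2;0,0)$, so the sequence remains compatible by \tref{pairs}(b,d).

In form (b), replace $\calQ_{i-1},\calQ_i,\calQ_{i+1}$ by
\[ \calO(2u,6k;2,0),\qquad \calH'(6k,r),\qquad \calO(4r,2w;0,2). \]
The outer two exist by \pref{O}, and both consecutive pairs are compatible by \tref{pairs}(b,d). Since $u$ and $w$ are odd, the standard $\calQ_{i-2}$ is orientable with $x=0$, and the standard $\calQ_{i+2}$ is orientable with $y=0$. So the two remaining new pairs are compatible by \tref{pairs}(a).
\end{proof}

\section{Tight polytopes that need not be regular}

We now drop all assumptions of symmetry. Our construction is an adaptation of the voltage construction for covering graphs \cite{GT}.

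\begin{proof}[Proof of \tref{orientable}]
A tight orientable polyhedron of type $\{p,q\}$ is a map on a closed orientable surface, with $p$ vertices, $pq/2$ edges and $q$ faces. If $p$ is odd, then $q$ is even, and since $p-pq/2+q$ is even, $q/2$ is odd. Applying this and its dual to the sections of rank $3$ proves necessity.

For sufficiency, let $k_i=p_i$ if $p_i$ is odd and $k_i=2$ otherwise, and put $m_i=p_i/k_i$, for $0\le i\le n$. Let $\calB$ be the orientably-regular polytope whose group is the Coxeter group $[k_1,\ldots,k_{n-1}]$. This group is a direct product of dihedral groups and groups of order $2$, so $\calB$ is easy to describe. For each odd $p_i$, its faces of ranks $i-1$ and $i$ are the vertices and edges of a $p_i$-gon. Every other proper rank has two faces. Faces of different ranks are incident, unless they are a non-incident vertex and edge of one of these polygons.

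Give each proper face $X$ of $\calB$ a label $\ell(X)$. In a rank with two faces use $0$ and $1$, and in the other ranks use $0,1,0,1,\ldots,0,1,2$ in cyclic order.

Now define a poset $\calP$ with a least face, a greatest face, and, for $0\le j\le n-1$, the $j$-faces
\[ (X,s,t),\quad\text{where $X$ is a $j$-face of $\calB$, $s\in\Z_{m_j}$ and $t\in\Z_{m_{j+1}}$.} \]
Any two faces whose ranks differ by at least $2$ are incident. A $(j-1)$-face $(X,s,t)$ lies below a $j$-face $(Y,s',t')$ if and only if
\[ X<Y\quad\text{and}\quad s'=t+\ell(X)\ell(Y)\ \text{ in }\Z_{m_j}. \]

Consider the section between an $(i-2)$-face and an $(i+1)$-face of $\calP$, where $1\le i\le n-1$. It lies over a $k_i$-gonal section of $\calB$. In its $(i-1)$-faces $(X,s,t)$, the entry $s$ is determined by $X$ and $t$ is arbitrary. In its $i$-faces $(Y,s',t')$, the entry $t'$ is determined by $Y$ and $s'$ is arbitrary. So its incidence graph is an $m_i$-fold cover of that of the $k_i$-gon. If $p_i$ is odd, then $m_i=1$ and the section is a $p_i$-gon. If $p_i$ is even, then the base is a $4$-cycle $X,Y,X',Y'$, and going once around it adds
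\[ \bigl(\ell(X)-\ell(X')\bigr)\bigl(\ell(Y)-\ell(Y')\bigr) \]
to $t$. Each factor is $\pm1$ or $\pm2$. A factor $\pm2$ occurs only if $p_{i-1}$ or $p_{i+1}$ is odd, and then $m_i$ is odd by hypothesis. So the product is a unit of $\Z_{m_i}$, the cover is connected, and again the section is a $p_i$-gon.

Every proper face is incident with some face of the next rank up and some face of the next rank down. Hence every section of rank $1$ lies in one of these polygons, and has exactly two proper faces. It also follows that there is a face between any two faces whose ranks differ by at least $2$, so that every flag has $n+2$ faces. A section of rank at least $3$ is connected, because each of its vertices is incident with each of its facets. Thus $\calP$ is a polytope of type $\{p_1,\ldots,p_{n-1}\}$, and it is tight by the criterion in Section 2.2.

Finally, a face $(X,s,t)$ of a flag is determined by $X$ and the two neighbouring faces of the flag. So adjacent flags of $\calP$ project to adjacent flags of $\calB$, and $\calP$ is orientable because $\calB$ is.
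\end{proof}

In rank $3$, the congruence condition disappears once non-orientable polyhedra are allowed \cite[Theorem 5.1]{minimal}. In rank $4$ it can persist.

\begin{theorem}\label{thm:3q3}
There is a tight polytope of type $\{3,q,3\}$ if and only if $q\equiv2\pmod4$. Hence for $n\ge4$ and $k\ge1$, no tight $n$-polytope has $3,4k,3$ as consecutive entries of its type.
\end{theorem}

\begin{proof}
Sufficiency follows from \tref{orientable}. Conversely, in a tight polytope of type $\{3,q,3\}$, every $2$-face is a triangle containing all the vertices. So there are three vertices, and dually there are three facets. For $i,j\in\{1,2,3\}$, let $E_i$ be the set of edges that miss the $i$th vertex, and let $T_j$ be the set of $2$-faces that do not lie in the $j$th facet. Each $2$-face has exactly one edge in each $E_i$, and dually each edge lies in exactly one member of each $T_j$. Incidence therefore gives a bijection from $E_i$ to $T_j$, and all six sets have the same size $m$.

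Let $\theta_j:E_1\to E_2$ be the bijection obtained by passing through $T_j$, and let $\{j,j',j''\}=\{1,2,3\}$. The section between the third vertex and the $j$th facet has proper faces $E_1\cup E_2\cup T_{j'}\cup T_{j''}$. It is a single $q$-gon, so $q=2m$ and $\theta_{j'}^{-1}\theta_{j''}$ is an $m$-cycle on $E_1$. The product of the three $m$-cycles $\theta_1^{-1}\theta_2$, $\theta_2^{-1}\theta_3$ and $\theta_3^{-1}\theta_1$ is the identity. Hence an $m$-cycle is an even permutation, and $m$ is odd. The last claim follows because sections of tight polytopes are tight.
\end{proof}

We have not determined the types of all tight polytopes. By \tref{orientable}, every undecided type has an odd entry next to a multiple of $4$.

\end{document}
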